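\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{corollary}{\textsc{Corollary}}
\newtheorem{remark}{\textsc{Remark}}
\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{proposition}{\textsc{Proposition}}

\begin{document}
\title{Global uniqueness in phaseless inverse scattering\\ with plane waves and detectors on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We study the recovery of a scatterer contained in a ball of radius $a$ from the intensity of the total fields generated by plane waves of one frequency. We prove that the intensity on a concentric sphere of radius $R>\sqrt3\,a$ determines the missing phase, with almost H\"older stability. It therefore determines a bounded, possibly absorbing, potential or a sound-soft obstacle. The constant $\sqrt3$ is optimal for general linear scatterers. Without absorption, two spheres arbitrarily close to the scatterer suffice under an additional condition, satisfied by radial, polyhedral and nowhere analytic scatterers.
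\end{quote}

\section{Introduction}
\subsection{The total field and its measurement}

Scattering of a time-harmonic plane wave by a localised inhomogeneity is described by
\begin{equation}\label{eq:schroedinger}
 (-\Delta+v-k^2)\psi=0,\qquad \psi(x,\theta)=e^{ik\theta\cdot x}+w(x,\theta),\qquad x\in\mathbb R^d,\ \theta\in S_1,
\end{equation}
where $d\ge2$, the wavenumber $k>0$ is fixed, and $w$ satisfies the Sommerfeld radiation condition. We write $B_r$ and $S_r$ for the open ball and the sphere of radius $r$ about the origin, and assume that
\begin{equation}\label{eq:potential}
 v\in L^\infty(\mathbb R^d),\qquad \Im v\le0,\qquad v=0\ \text{outside } B_a.
\end{equation}
We also consider sound-soft obstacles $D$ such that
\begin{equation}\label{eq:obstacle}
 \overline D\subset B_a,\qquad \partial D\in C^2,\qquad \mathbb R^d\setminus\overline D\ \text{is connected}.
\end{equation}
In this case \eqref{eq:schroedinger} holds outside $\overline D$ with $v=0$, and $\psi=0$ on $\partial D$. Both direct problems are uniquely solvable, see \cite{CK}.

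Detectors of light, X-rays and particles record $|\psi|^2$ and lose the phase. In a tomographic experiment they surround the sample at a finite distance, and the direction of illumination is varied. This leads to the following question.

\medskip
\noindent\textsc{Problem.} \emph{Let $R>a$. Does $|\psi(x,\theta)|$, given for $x\in S_R$, $\theta\in S_1$ and one $k$, determine the scatterer?}
\medskip

Algorithms for intensity data were developed in weak scattering approximations \cite{MDS,GW}, and for large $R$ with an error that vanishes as $R\to\infty$ \cite{ZZ}. The exact uniqueness theorems known to us use other data. One group needs an interval of frequencies \cite{Kl}. Another modifies the experiment by adding known scatterers \cite{N16,ZG} or by superposing incident waves \cite{XZZ1,XZZ2}.

The closest results are due to Novikov. He showed in \cite{N15} that the intensity along rays going to infinity determines the scattering amplitude. By analyticity, the intensity on a piece of a plane in $\mathbb R^3$ \cite{N24}, or of a line in $\mathbb R^2$ \cite{NN}, then determines the field. These arguments follow the measurement set to infinity and do not apply to a sphere. To our knowledge, the Problem has been open for every finite $R$.

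In this article we answer it affirmatively for all $R>\sqrt3\,a$, with no assumption on the strength, symmetry or smoothness of $v$. For closer detectors our answer is partial.

Our two-sphere result uses an idea from the work of Agaltsov, Hohage and Novikov \cite{AHN} on passive helioseismology; see also \cite{MH}. There, power measurements give the imaginary part of a Green's function. Its values at two heights give a $2\times2$ linear system for each angular degree, from which the complex scattering data are found. We use a similar system for intensity data on two spheres. For a lossless scatterer, the difference of the intensities at opposite illuminations isolates a field generated by the imaginary part of the Green's function, and two heights separate the regular and outgoing parts of this field. When only one sphere is available, we continue the fields to its complex points. At these points the incident wave behaves as if the detector had been moved outwards, up to the distance $R^2/a$.

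Section \ref{sec:main} contains the statements and section \ref{sec:proofs} the proofs. A reconstruction formula and an example of non-uniqueness are given in section \ref{sec:reconstruction}.

\section{Main results}\label{sec:main}

\subsection{Opposite illuminations and the imaginary part of the Green's function}

Put $\nu=d/2-1$. The outgoing fundamental solution of $-\Delta-k^2$ and its imaginary part are
\begin{equation}\label{eq:green}
 G(x)=\frac i4\Bigl(\frac{k}{2\pi|x|}\Bigr)^{\nu}H^{(1)}_\nu(k|x|),\qquad
 \Im G(x)=\kappa\int_{S_1}e^{ik\theta\cdot x}\,d\theta,\qquad \kappa=\frac{\pi k^{d-2}}{2(2\pi)^d}.
\end{equation}
We write $G\sigma=G*\sigma$. A \emph{regular wave} is a solution of $(\Delta+k^2)\varphi=0$ in all of $\mathbb R^d$. A regular wave satisfying the radiation condition is zero. Examples of regular waves are
\[
 e_\zeta(x)=e^{ik\zeta\cdot x},\qquad \zeta\in\mathcal Q=\{\zeta\in\mathbb C^d\colon\zeta\cdot\zeta=1\}.
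\]

To treat potentials and obstacles together, we call any bounded linear operator $T$ on $L^2(B_a)$ a \emph{scatterer}. Its fields and its scattering amplitude (up to a constant factor) are
\begin{equation}\label{eq:fields}
 w(\cdot,\zeta)=GTe_\zeta,\qquad \psi(\cdot,\zeta)=e_\zeta+w(\cdot,\zeta),\qquad
 f(\theta',\zeta)=\int_{B_a}e_{-\theta'}\,Te_\zeta\,dy .
\end{equation}
A potential corresponds to $T=-v(1+Gv)^{-1}$. For an obstacle, let $\varphi\in L^2(B_a)$ solve the Helmholtz equation in $B_a$, and let $w_\varphi$ be the radiating solution equal to $-\varphi$ on $\partial D$. We put
\begin{equation}\label{eq:cutoff}
 T\varphi=(-\Delta-k^2)\bigl((1-\chi)w_\varphi\bigr),
\end{equation}
where $\chi\in C_c^\infty(B_a)$ equals $1$ near $\overline D$, and we let $T$ vanish on the orthogonal complement of such $\varphi$. In both cases \eqref{eq:fields} gives the physical fields for $|x|>a$.

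We call $T$ \emph{lossless} if it has the following two properties:
\begin{enumerate}
\item[(L1)] $\int\varphi_1T\varphi_2\,dy=\int\varphi_2T\varphi_1\,dy$ for all regular waves $\varphi_1$, $\varphi_2$;
\item[(L2)] for each $\theta\in S_1$ there is a regular wave $\varphi$ with $\overline{\psi(\cdot,\theta)}=\varphi+GT\varphi$ for $|x|>a$.
\end{enumerate}
These properties express reciprocity and time-reversal invariance. To any scatterer we associate the regular waves
\begin{equation}\label{eq:h}
 h(\cdot,\zeta)=(\Im G)*Te_\zeta=\kappa\int_{S_1}e_{\theta'}\,f(\theta',\zeta)\,d\theta',\qquad
 h^*(x,\zeta)=\overline{h(\bar x,\bar\zeta)} .
\end{equation}

\begin{proposition}\label{prop:reversal}
Real potentials satisfying \eqref{eq:potential} and obstacles satisfying \eqref{eq:obstacle} are lossless. If $T$ is lossless, then for $|x|>a$ and $\theta\in S_1$
\begin{equation}\label{eq:odd}
\begin{gathered}
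 |\psi(x,\theta)|^2-|\psi(x,-\theta)|^2=\psi(x,\theta)E(x,\theta)-\psi(x,-\theta)E(x,-\theta),\\
 E(\cdot,\zeta)=-2i\bigl(h^*(\cdot,\zeta)+GTh^*(\cdot,\zeta)\bigr).
\end{gathered}
\end{equation}
\end{proposition}

Proposition \ref{prop:reversal} is proved in section \ref{sec:reversal}. It is a form of the classical relation between incoming and outgoing scattering solutions. We shall use it at large complex directions, where the size of $E$ is governed by
\[
 r(T)=\inf\Bigl\{\rho\ge0\colon\ \sup_{\zeta\in\mathcal Q}e^{-k\rho|\Im\zeta|}\|h(\cdot,\zeta)\|_{L^2(B_a)}<\infty\Bigr\}\le a .
\]
We call $T$ \emph{saturated} if, for every regular wave $\varphi\neq0$ and every $\rho\in[0,r(T))$, the scattered field $GT\varphi$ has no continuation from $|x|>a$ to a solution of the Helmholtz equation in $|x|>\rho$.

\begin{proposition}\label{prop:saturated}
Consider a real potential or an obstacle, and let $y_0$ be a point of $\operatorname{supp}v$, respectively of $\overline D$, farthest from the origin. The scatterer is saturated in each of the following cases:
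\begin{enumerate}
\item[(i)] $v$ is spherically symmetric;
\item[(ii)] near $y_0$ we have $v=v_01_\Omega$, where $v_0$ is real-analytic, $v_0(y_0)\ne0$, and $\Omega$ is a convex polyhedron;
\item[(iii)] as in (ii), but $\Omega$ has a $C^3$ boundary which is nowhere real-analytic near $y_0$;
\item[(iv)] $\partial D$ is nowhere real-analytic near $y_0$.
\end{enumerate}
\end{proposition}

Proposition \ref{prop:saturated} is proved in section \ref{sec:saturated}. Cases (ii) and (iii) are versions of the known facts that corners \cite{BPS,EH} and non-analytic interfaces \cite{CV} scatter.

\subsection{Uniqueness results}

\begin{theorem}\label{thm:uniqueness}
Let $T_1$, $T_2$ be scatterers in $B_a$, with total fields $\psi_1$, $\psi_2$ at the same $k>0$. Suppose that (A) or (B) holds:
\begin{enumerate}
\item[(A)] $|\psi_1|=|\psi_2|$ on $S_R\times S_1$ for some $R>\sqrt3\,a$;
\item[(B)] $T_1$, $T_2$ are lossless, $T_1$ is saturated, and $|\psi_1|=|\psi_2|$ on $(S_R\cup S_{R^\dagger})\times S_1$ for some $R^\dagger>R>a$ with $R^\dagger\notin\Sigma_{k,R}$. Here $\Sigma_{k,R}$ is the set defined in \eqref{eq:sigma}, which has no finite accumulation points.
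\end{enumerate}
Then $\psi_1(x,\theta)=\psi_2(x,\theta)$ for all $|x|>a$, $\theta\in S_1$, and $f_1=f_2$.
\end{theorem}

\begin{remark}
The function $|\psi|^2$ is real-analytic on the connected manifold $S_R\times S_1$. It is therefore enough to know it on an arbitrarily small patch of each sphere, for an arbitrarily small open set of directions. In (B) the second scatterer need not be saturated.
\end{remark}

The proof proceeds as follows. In section \ref{sec:complex} we continue the fields to complex detector positions and complex directions. In section \ref{sec:carlson} we prove an estimate for entire functions that decay along a segment. These two tools give case (A) in section \ref{sec:one}. For case (B), we show in section \ref{sec:reversal} that $E_1-E_2$ grows more slowly on both spheres than the common bound for $E_1$ and $E_2$. In section \ref{sec:two} we use the two heights to pass this gain to $h_1-h_2$, and in section \ref{sec:demonstration} we conclude.

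\begin{corollary}\label{cor:physical}
Let $v_1$, $v_2$ satisfy \eqref{eq:potential}. If (A) holds, then $v_1=v_2$ a.e. The same is true if $v_1$, $v_2$ are real, $v_1$ is as in Proposition \ref{prop:saturated}, and the intensities agree on two spheres as in (B). For obstacles satisfying \eqref{eq:obstacle}, the corresponding assumptions give $D_1=D_2$.
\end{corollary}

\begin{proof}
Propositions \ref{prop:reversal}, \ref{prop:saturated} and Theorem \ref{thm:uniqueness} give $f_1=f_2$ on $S_1\times S_1$. The scattering amplitude at one energy determines a potential satisfying \eqref{eq:potential}: see \cite{N88,CK} for $d\ge3$ and \cite{Bu,BIY} for $d=2$. By Schiffer's theorem \cite{CK} it also determines an obstacle satisfying \eqref{eq:obstacle}.
\end{proof}

Case (A) follows from a quantitative statement.

\begin{theorem}\label{thm:stability}
Let $R>\sqrt3\,a$ and $\|T_1\|,\|T_2\|\le M$. There are $C,c,\delta_0>0$, depending only on $d,k,a,R,M$, such that for $0<\delta\le\delta_0$
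\[
 \sup_{S_R\times S_1}\bigl||\psi_1|^2-|\psi_2|^2\bigr|\le\delta
 \quad\Longrightarrow\quad
 \sup_{S_R\times S_1}|\psi_1-\psi_2|\le C\,\delta^{\,c/\ln\ln(1/\delta)} .
\]
\end{theorem}

\begin{proposition}\label{prop:sharp}
If $a<R<\sqrt3\,a$, there are two scatterers in $B_a$ with $|\psi_1|=|\psi_2|$ and $\psi_1\ne\psi_2$ on $S_R\times S_1$.
\end{proposition}

These scatterers, constructed in section \ref{sec:example}, are nonlocal operators. We do not know whether potentials and obstacles are always determined by one sphere with $a<R\le\sqrt3\,a$, or whether saturation can be omitted in (B).

\section{Proof of the main results}\label{sec:proofs}

Throughout this section $t=|\Im\zeta|$, and the constants $C$ do not depend on $\zeta$.

\subsection{Properties of the fields at complex points}\label{sec:complex}

For orthonormal $\omega,\omega'\in\mathbb R^d$ put
\begin{equation}\label{eq:circle}
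 \theta(\beta)=\omega\cos\beta+\omega'\sin\beta,\qquad\beta\in\mathbb C .
\end{equation}
Then $\theta(\beta)\in\mathcal Q$ and $|\Im\theta(\beta)|=|\sinh\Im\beta|$. Every point of $\mathcal Q$ lies on such a complex great circle. Consequently, identities between holomorphic functions extend from $S_1$ to $\mathcal Q$.

\begin{lemma}\label{lem:strip}
Let $R>a$, $0<s<\ln(R/a)$ and $\sigma\in L^2(B_a)$. Then $\alpha\mapsto(G\sigma)(R\theta(\alpha))$ extends holomorphically to a neighbourhood of the strip $|\Im\alpha|\le s$, and is bounded on the strip by $C\|\sigma\|_{L^2}$. In particular, $w(R\theta(\alpha),\zeta)$ is holomorphic in $(\alpha,\zeta)$ and
\begin{equation}\label{eq:wbound}
 |w(R\theta(\alpha),\zeta)|\le C\|T\|e^{kat},\qquad|\Im\alpha|\le s,\ \zeta\in\mathcal Q .
\end{equation}
The constants do not depend on $\omega$, $\omega'$.
\end{lemma}

\begin{proof}
For $x=R\theta(\alpha)$ and $|y|\le a$ we have
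\[
 \Re\bigl((x-y)\cdot(x-y)\bigr)\ge R^2+|y|^2-2R|y|\cosh s=(R-|y|e^s)(R-|y|e^{-s})\ge(R-ae^s)^2>0 .
\]
Formula \eqref{eq:green}, with the principal square root, thus defines a bounded kernel $G(x-y)$ which is holomorphic in $\alpha$. It remains to note that $\zeta\mapsto e_\zeta\in L^2(B_a)$ is holomorphic and $\|e_\zeta\|\le Ce^{kat}$.
\end{proof}

The growth rate of $h$ in $\zeta$ does not depend on the bounded set of points $x$ on which it is measured.

\begin{lemma}\label{lem:type}
Let $T$ be a scatterer, $\rho\in\mathbb R$, and $\|h(\cdot,\zeta)\|_{L^2(B_a)}\le Ce^{k\rho t}$ on $\mathcal Q$. Then for every $\rho'>\rho$ and every bounded $X\subset\mathbb C^d$ we have $|h(x,\zeta)|\le C'e^{k\rho't}$ on $X\times\mathcal Q$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_a)$ equal to $1$ on $B_{a/2}$. Then $\chi h=G\sigma$, where $\sigma=(-\Delta-k^2)(\chi h)$ vanishes on $B_{a/2}$. Interior elliptic estimates give $\|\sigma\|\le C\|h\|_{L^2(B_a)}$. For complex $|x|\le a/8$ and real $|y|\ge a/2$ the real part of $(x-y)\cdot(x-y)$ is bounded below by a positive constant. Hence $|h(x,\zeta)|\le Ce^{k\rho t}$ for $|x|\le a/8$.

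By \eqref{eq:h}, we also have $|h(x,\zeta)|\le Ce^{k|x|+kat}$ on $\mathbb C^d$. Let $N'>N>a$. The three circles theorem on complex lines through the origin gives
\[
 \sup_{|x|\le N}|h(x,\zeta)|\le C_{N'}\,e^{k((1-\varepsilon)\rho+\varepsilon a)t},\qquad\varepsilon=\frac{\ln(8N/a)}{\ln(8N'/a)} .
\]
We take $N'$ so large that $(1-\varepsilon)\rho+\varepsilon a\le\rho'$.
\end{proof}

The next lemma is a known Paley--Wiener theorem, compare \cite{KS}. We include a proof covering all dimensions.

\begin{lemma}\label{lem:pw}
Let $\sigma\in L^2(B_a)$ and $\rho\ge0$. Suppose that $F(\zeta)=\int e_{-\zeta}\,\sigma\,dy$ satisfies $|F(\zeta)|\le Ce^{k\rho t}$ on $\mathcal Q$. Then $G\sigma$ continues from $|x|>a$ to a solution of the Helmholtz equation in $|x|>\rho$.
\end{lemma}

\begin{proof}
Let $F=\sum F_\ell$ be the spherical harmonics expansion on $S_1$, and fix $\rho_1>\rho$ and $\theta\in S_1$. The mean of $F(\theta\cos\gamma+\eta\sin\gamma)$ over unit vectors $\eta\perp\theta$ equals $\sum F_\ell(\theta)P_\ell(\cos\gamma)$. Here $P_\ell$ are the orthogonal polynomials for the probability measure proportional to $(1-\mu^2)^{(d-3)/2}d\mu$, normalised by $P_\ell(1)=1$, so that $\|P_\ell\|^{-2}=O(\ell^{d-2})$.

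This mean is an even, entire, $2\pi$-periodic function of $\gamma$, bounded by $C\exp(k\rho_1e^{|\Im\gamma|}/2)$. We estimate its Fourier coefficients on the lines $e^{|\Im\gamma|}=2\ell/(k\rho_1)$. For large $\ell$, those of order at least $\ell$ have total modulus at most $C(ek\rho_1/2\ell)^\ell$. The remaining terms form a polynomial in $\cos\gamma$ of degree less than $\ell$, which is orthogonal to $P_\ell$. Therefore
\[
 |F_\ell(\theta)|\le C\ell^{\,d}(ek\rho_1/2\ell)^\ell .
\]

For $r>a$ the addition theorem gives
\[
 (G\sigma)(r\theta)=\sum_{\ell\ge0}c_\ell F_\ell(\theta)\,r^{-\nu}H^{(1)}_{\ell+\nu}(kr),
\]
where $|c_\ell|$ does not depend on $\ell$. We recall from \cite[\S10.19]{NIST} that, locally uniformly in $z>0$,
\begin{equation}\label{eq:bessel}
 J_\lambda(z)\sim\frac{(z/2)^\lambda}{\Gamma(\lambda+1)},\qquad
 H^{(1)}_\lambda(z)\sim\frac{\Gamma(\lambda)}{i\pi(z/2)^\lambda},\qquad\lambda\to+\infty .
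\end{equation}
Up to a power of $\ell$, the terms of the series are thus $O((\rho_1/r)^\ell)$, and it converges locally uniformly for $r>\rho_1$.
\end{proof}

\subsection{Entire functions decaying along a segment}\label{sec:carlson}

We need a quantitative form of a classical theorem of Carlson, see \cite{Boas}.

\begin{lemma}\label{lem:carlson}
Let $\tau_1>\tau>0$ and $\Lambda\ge1$. Let $g$ be an entire function such that
\[
 |g(\mu)|\le Ae^{\tau|\mu|}\quad(\mu\in\mathbb C),\qquad|g(iy)|\le Ae^{-\tau_1y}\quad(0\le y\le\Lambda).
\]
Then $|g(\mu)|\le CAe^{-c\Lambda}$ for $|\mu|\le2$, where $C,c>0$ depend only on $\tau$, $\tau_1$.
\end{lemma}

\begin{proof}
Put $b=(\tau_1+\tau)/2$, $\eta=(\tau_1-\tau)/2$ and $g_0(\mu)=g(\mu)e^{-ib\mu}/A$. Then $|g_0(\mu)|\le e^{(\tau+b)|\mu|}$, and $|g_0(iy)|\le e^{-\eta|y|}$ for $|y|\le\Lambda$. In the half-disc $|\mu|<\Lambda$, $\Re\mu>0$ consider the bounded harmonic function
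\[
 \Psi(\mu)=\frac{2\eta}\pi\,\Re\Bigl(\mu\ln\frac\mu\Lambda\Bigr)+(\tau+b+\eta)\,\frac{2\Lambda}\pi\arctan\frac{2\Lambda\Re\mu}{\Lambda^2-|\mu|^2} .
\]
It equals $-\eta|y|$ on the diameter and is at least $(\tau+b)\Lambda$ on the arc. Hence $\ln|g_0|\le\Psi$.

For $\mu=\varepsilon\Lambda e^{i\phi}$ with $\varepsilon\le1/2$ and $|\phi|\le\pi/2$ we have
\[
 \Psi(\mu)\le\varepsilon\Lambda\Bigl[\Bigl(\frac{2\eta}\pi\ln\varepsilon+2(\tau+b+\eta)\Bigr)\cos\phi-\frac{2\eta}\pi\,\phi\sin\phi\Bigr].
\]
Fix $\varepsilon$ so small that the coefficient of $\cos\phi$ is at most $-1$. Then $\Psi\le-c\Lambda$ on this half-circle. The same argument applies to $g_0(-\mu)$. By the maximum principle, $|g_0|\le e^{-c\Lambda}$ for $|\mu|\le\varepsilon\Lambda$. This proves the lemma for $\Lambda\ge2/\varepsilon$. For smaller $\Lambda$ it suffices to increase $C$.
\end{proof}

\subsection{Recovering the field from one sphere}\label{sec:one}

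In this subsection we prove Theorem \ref{thm:stability}. As in off-axis holography \cite{LU}, the intensity contains two terms linear in $w$ and one quadratic term. They can be separated when the exponential type of the reference wave is more than three times that of $w$. Averaging over simultaneous rotations of $x$ and $\theta$ lowers the type of $w$ from $ka$ to $ka^2/R$, and this produces the constant $\sqrt3$.

Since $R^2>3a^2$, we can fix $s$ and $\tau$ with
\begin{equation}\label{eq:tau}
 0<s<\ln(R/a),\qquad kae^{-s}<\tau<kR/3 .
\end{equation}
For a function $F(\alpha,\beta)$, $2\pi$-periodic in each variable, and for $n\in\mathbb Z$, put
\begin{equation}\label{eq:modes}
\begin{gathered}
 F_n(\gamma)=\frac1{2\pi}\int_0^{2\pi}F(\alpha,\alpha+\gamma)e^{-in\alpha}\,d\alpha,\\
 F_n^+(\cos\gamma)=F_n(\gamma)+F_n(-\gamma),\qquad F_n^-(\cos\gamma)=\bigl(F_n(\gamma)-F_n(-\gamma)\bigr)\sin\gamma .
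\end{gathered}
\end{equation}

\begin{lemma}\label{lem:modes}
Let $m\in\{1,2\}$. Suppose that $F$ is holomorphic for $|\Im\alpha|\le s$, $\beta\in\mathbb C$, and satisfies $|F|\le C\exp(mka|\sinh\Im\beta|)$ there. Then $F_n^\pm$ are entire functions and $|F_n^\pm(\mu)|\le C'e^{|n|s}e^{m\tau|\mu|}$.
\end{lemma}

\begin{proof}
The right-hand sides in the second line of \eqref{eq:modes} are even, entire and periodic in $\gamma$. They are therefore entire in $\mu=\cos\gamma$. Let $q=|\Im\gamma|$. We move the integration to the line $\Im\alpha=-s$ if $\Im\gamma\ge0$, and to $\Im\alpha=s$ otherwise. Since $|\mu|\ge\sinh q$, on this line
\[
 |\sinh\Im(\alpha+\gamma)|=|\sinh(q-s)|\le e^{-s}|\mu|+e^s .
\]
The factor $|\sin\gamma|\le1+|\mu|$ is absorbed because $kae^{-s}<\tau$.
\end{proof}

Fix a great circle \eqref{eq:circle}; no constant below depends on it. We regard the fields as functions of $(\alpha,\beta)$ through $x=R\theta(\alpha)$, $\zeta=\theta(\beta)$, and write $F^*(\alpha,\beta)=\overline{F(\bar\alpha,\bar\beta)}$. Put
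\[
 W=w_1-w_2,\qquad Q=w_1w_1^*-w_2w_2^*,\qquad I=|\psi_1|^2-|\psi_2|^2 .
\]
For real angles, $I=e^{-ikR\cos(\beta-\alpha)}W+e^{ikR\cos(\beta-\alpha)}W^*+Q$. The exponentials depend only on $\beta-\alpha$, so for $\mu\in[-1,1]$
\begin{equation}\label{eq:three}
 I_n^\pm(\mu)=e^{-ikR\mu}\,W_n^\pm(\mu)+e^{ikR\mu}\,(W^*)_n^\pm(\mu)+Q_n^\pm(\mu).
\end{equation}
By Lemmas \ref{lem:strip} and \ref{lem:modes} the right-hand side is entire. With $A_n=Ce^{|n|s}\ge1$, these lemmas give
\begin{equation}\label{eq:types}
 |W_n^\pm(\mu)|,\ |(W^*)_n^\pm(\mu)|\le A_ne^{\tau|\mu|},\qquad|Q_n^\pm(\mu)|\le A_ne^{2\tau|\mu|} .
\end{equation}
Thus $I_n^\pm$ extends to an entire function with $|I_n^\pm|\le3A_ne^{2kR|\mu|}$ on $\mathbb C$ and $|I_n^\pm|\le2\delta$ on $[-1,1]$.

Let $\Lambda\ge1$. We put $\mu=(z+z^{-1})/2$ and apply the three circles theorem to $|z|=1$, $3\Lambda$, $3e\Lambda$. The image of the middle circle encloses the disc $|\mu|\le\Lambda$, and that of the outer circle lies in $|\mu|\le9\Lambda$. Hence
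\[
 \ln\frac{|I_n^\pm(\mu)|}{3A_n}\le-\frac{\ln(1/\delta)}{1+\ln(3\Lambda)}+18kR\Lambda,\qquad|\mu|\le\Lambda .
\]
For suitable $c_0,\delta_0>0$ and all $\delta\le\delta_0$, the number
\begin{equation}\label{eq:Lambda}
 \Lambda=c_0\,\frac{\ln(1/\delta)}{\ln\ln(1/\delta)}
\end{equation}
is at least $1$ and makes the right-hand side non-positive. Solving \eqref{eq:three} for $W_n^\pm$ at $\mu=iy$ and using \eqref{eq:types}, we get
\[
 |W_n^\pm(iy)|\le5A_ne^{-(kR-2\tau)y},\qquad0\le y\le\Lambda .
\]
By \eqref{eq:tau} we have $kR-2\tau>\tau$. Lemma \ref{lem:carlson} gives $|W_n^\pm(\mu)|\le Ce^{|n|s-c\Lambda}$ for $|\mu|\le2$.

On the lines $|\Im\gamma|=1$ we have $|\cos\gamma|<2$, $|\sin\gamma|>1$ and
\[
 2W_n(\gamma)=W_n^+(\cos\gamma)+W_n^-(\cos\gamma)/\sin\gamma .
\]
By periodicity and the maximum principle, $|W_n(\gamma)|\le Ce^{|n|s-c\Lambda}$ for real $\gamma$. Moving the line of integration in \eqref{eq:modes} also gives $|W_n(\gamma)|\le Ce^{-|n|s}$ for real $\gamma$. The geometric mean of these bounds, with weights $1/4$ and $3/4$, is $Ce^{-c\Lambda/4}e^{-|n|s/2}$. Summing over $n$, we obtain $|W(\alpha,\beta)|\le Ce^{-c\Lambda/4}$ for all real $\alpha$, $\beta$.

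Any two points of $S_1$ lie on a great circle. Together with \eqref{eq:Lambda}, this proves Theorem \ref{thm:stability}.

\subsection{Time reversal}\label{sec:reversal}

We first prove Proposition \ref{prop:reversal}. Since $\overline G=G-2i\Im G$, every scatterer satisfies
\begin{equation}\label{eq:conjugate}
 \overline{\psi(\cdot,\theta)}=\varphi_\theta+G\,\overline{Te_\theta},\qquad\varphi_\theta=e_{-\theta}-2ih^*(\cdot,\theta).
\end{equation}
For a real potential or an obstacle, the conjugate of the physical total field satisfies the same equation and boundary condition. By \eqref{eq:conjugate} it differs from $\varphi_\theta$ by a radiating field. Uniqueness for the direct problem gives (L2). Property (L1) follows from the symmetry of $G$ for potentials, and from Green's formula for obstacles.

Now let $T$ be any lossless scatterer, and let $\varphi$ be the wave in (L2). Then $\varphi-\varphi_\theta$ is both regular and radiating, so $\varphi=\varphi_\theta$. Thus
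\[
 \overline{\psi(x,\theta)}=\psi(x,-\theta)+E(x,\theta).
\]
We multiply by $\psi(x,\theta)$ and subtract the same identity for $-\theta$. The product $\psi(x,\theta)\psi(x,-\theta)$ cancels, and \eqref{eq:odd} follows.

Next we compare the growth of the terms in \eqref{eq:odd}. Growth comparisons based on unitarity were used for the far field of radial scatterers in \cite{IM}.

\begin{lemma}\label{lem:gain}
Let $R>a$. There is $c>0$, depending only on $a$ and $R$, with the following property. If $T_1$, $T_2$ are lossless, $|\psi_1|=|\psi_2|$ on $S_R\times S_1$, and $\rho>\max(r(T_1),r(T_2))$, then
\[
 |E_1(x,\zeta)-E_2(x,\zeta)|\le Ce^{k(\rho-c)t},\qquad x\in S_R,\ \zeta\in\mathcal Q .
\]
\end{lemma}

\begin{proof}
Put $s=\frac12\ln(R/a)$ and $\mathcal E=E_1-E_2$. By Lemmas \ref{lem:strip} and \ref{lem:type}, on every great circle
\begin{equation}\label{eq:Ebound}
 |E_j(R\theta(\alpha),\zeta)|\le Ce^{k\rho t},\qquad|\Im\alpha|\le s .
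\end{equation}
For $x\in S_R$ the right-hand side of \eqref{eq:odd} is the same for $T_1$ and $T_2$. This equality extends to $\zeta\in\mathcal Q$, and can be written as
\[
 e_\zeta(x)\,\mathcal E(x,\zeta)=e_{-\zeta}(x)\,\mathcal E(x,-\zeta)
 +\sum_{j=1}^2(-1)^j\bigl(w_j(x,\zeta)E_j(x,\zeta)-w_j(x,-\zeta)E_j(x,-\zeta)\bigr).
\]

We may assume $t>0$. In \eqref{eq:circle} take $\omega=-\Im\zeta/t$ and any $\omega'$. Define $\alpha_0\in(0,\pi/2)$ by $R\cos\alpha_0=(R+a)/2$. For $x=R\theta(\alpha)$ with $\alpha\in[-\alpha_0,\alpha_0]$ we have $|e_\zeta(x)|\ge e^{k(R+a)t/2}$ and $|e_{-\zeta}(x)|\le1$. The last identity, \eqref{eq:wbound} and \eqref{eq:Ebound} give
\begin{equation}\label{eq:arc}
 |\mathcal E(R\theta(\alpha),\zeta)|\le Ce^{k(\rho-(R-a)/2)t},\qquad\alpha\in[-\alpha_0,\alpha_0].
\end{equation}

Remove this arc from the cylinder $\{|\Im\alpha|<s\}/2\pi\mathbb Z$. At the remaining real points, the harmonic measure of the arc is at least some $p>0$ depending only on $a$ and $R$. The two constants theorem, applied to \eqref{eq:Ebound} and \eqref{eq:arc}, gives the required bound on the whole great circle, with $c=p(R-a)/2$. As $\omega'$ varies, these circles cover $S_R$.
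\end{proof}

\subsection{Recovering the regular part from two heights}\label{sec:two}

One sphere cannot distinguish a regular wave from a radiating one, because radiating fields take arbitrary Dirichlet values. Two spheres can. Following \cite{AHN}, we write $H^{(1)}_{\ell+\nu}(kr)=|H^{(1)}_{\ell+\nu}(kr)|e^{i\vartheta_\ell(r)}$ and define the singular set
\begin{equation}\label{eq:sigma}
 \Sigma_{k,R}=\bigl\{r>R\colon\sin(\vartheta_\ell(r)-\vartheta_\ell(R))=0\ \text{for some }\ell\ge0\bigr\}.
\end{equation}

\begin{lemma}\label{lem:two}
The set $\Sigma_{k,R}$ has no finite accumulation points. Let $R^\dagger>R>a$ and $R^\dagger\notin\Sigma_{k,R}$. If $U=\varphi+G\sigma$, where $\varphi$ is a regular wave and $\sigma\in L^2(B_a)$, then
\[
 \|\varphi\|_{L^2(B_a)}\le C\bigl(\|U\|_{L^2(S_R)}+\|U\|_{L^2(S_{R^\dagger})}\bigr),
\]
with $C$ independent of $\varphi$ and $\sigma$.
\end{lemma}

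\begin{proof}
Write $J(r)=J_{\ell+\nu}(kr)$ and $H(r)=H^{(1)}_{\ell+\nu}(kr)$. For $r>a$, the coefficient of $r^\nu U(r\,\cdot)$ at a normalised spherical harmonic of degree $\ell$ has the form $u(r)=bJ(r)+b'H(r)$, where the first term comes from $\varphi$. The values $u(R)$, $u(R^\dagger)$ give a linear system for $b$, $b'$ with determinant
\[
 \Delta_\ell=J(R)H(R^\dagger)-J(R^\dagger)H(R)=i\,|H(R)H(R^\dagger)|\sin\bigl(\vartheta_\ell(R^\dagger)-\vartheta_\ell(R)\bigr)\ne0 .
\]
Hence $b=\bigl(u(R)H(R^\dagger)-u(R^\dagger)H(R)\bigr)/\Delta_\ell$. By \eqref{eq:bessel}, we have $|\Delta_\ell|\sim|J(R^\dagger)H(R)|$ and $H(R^\dagger)/H(R)\to0$ as $\ell\to\infty$. For large $\ell$ the function $J$ is also positive and increasing on $(0,R^\dagger]$. Therefore
\[
 |b|^2\int_0^aJ(r)^2\,r\,dr\le C\bigl(|u(R)|^2+|u(R^\dagger)|^2\bigr)
\]
uniformly in $\ell$. Summation over the harmonics gives the estimate.

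The function $\sqrt r\,|H(r)|\sin(\vartheta_\ell(r)-\vartheta_\ell(R))$ vanishes at $R$ and is a non-trivial solution of
\[
 y''=\Bigl(\frac{(\ell+\nu)^2-1/4}{r^2}-k^2\Bigr)y .
\]
On a compact interval $[R,N]$ it has finitely many zeros. For large $\ell$ the coefficient is positive there, and the only zero is $R$. This proves the first assertion.
\end{proof}

\subsection{Completion of the proof of uniqueness}\label{sec:demonstration}

It suffices to show that $w_1=w_2$ on $S_R\times S_1$, or that $f_1=f_2$. By uniqueness for the exterior Dirichlet problem, Rellich's lemma and analyticity, either statement implies the conclusion of Theorem \ref{thm:uniqueness}. In case (A) we let $\delta\to0$ in Theorem \ref{thm:stability}.

Consider case (B). Let $\rho_*=\max(r(T_1),r(T_2))$, and let $c$ be the smaller of the constants of Lemma \ref{lem:gain} for $R$ and $R^\dagger$. We apply that lemma with $\rho=\rho_*+c/3$. The regular part of $E_1-E_2$ is $-2i(h_1^*-h_2^*)$, so Lemma \ref{lem:two} gives
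\[
 \|(h_1-h_2)(\cdot,\zeta)\|_{L^2(B_a)}\le Ce^{k(\rho_*-2c/3)t} .
\]
Put $\rho'=\rho_*-c/3$. Lemma \ref{lem:type}, applied to the scatterer $T_1-T_2$, yields
\begin{equation}\label{eq:dh}
 |(h_1-h_2)(x,\zeta)|\le Ce^{k\rho't},\qquad|x|\le R,\ \zeta\in\mathcal Q .
\end{equation}
If $\rho'<0$, Liouville's theorem on complex great circles gives $h_1=h_2$. Then $f_1=f_2$ by \eqref{eq:h}, and we are done.

Suppose that $\rho'\ge0$. By \eqref{eq:dh} we have $r(T_2)\le\max(r(T_1),\rho')$. Since $\rho'<\rho_*$, it follows that $r(T_1)=\rho_*>\rho'$. Next, we use the identity
\[
 G(T_1-T_2)h_1^*=\tfrac i2(E_1-E_2)-(h_1^*-h_2^*)-GT_2(h_1^*-h_2^*).
\]
On $S_R$ each term on the right is $O(e^{k\rho't})$, by Lemma \ref{lem:gain} and \eqref{eq:dh}.

Fix $x\in S_R$. By the Riesz theorem there is $m\in L^2(B_a)$ such that
\[
 \bigl(G(T_1-T_2)u\bigr)(x)=\int u\,\overline m\,dy\qquad\text{for all }u\in L^2(B_a).
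\]
Consider the regular wave $\varphi=(\Im G)*m$. Using (L1), \eqref{eq:h} and the preceding bound, we find
\[
 \int e_\zeta\,T_1\varphi\,dy=\int\varphi\,T_1e_\zeta\,dy=\int h_1(y,\zeta)\,m(y)\,dy
 =\overline{\bigl(G(T_1-T_2)h_1^*(\cdot,\bar\zeta)\bigr)(x)}=O(e^{k\rho't}).
\]
By Lemma \ref{lem:pw}, the field $GT_1\varphi$ continues to the exterior of the ball of radius $\rho'<r(T_1)$. Since $T_1$ is saturated, $\varphi=0$. By \eqref{eq:green} this means that $\int e_{-\theta}\,m\,dy=0$ for all $\theta\in S_1$. Taking conjugates, we obtain
\[
 w_1(x,\theta)-w_2(x,\theta)=\int e_\theta\,\overline m\,dy=0 .
\]
As $x\in S_R$ was arbitrary, Theorem \ref{thm:uniqueness} is proved.

\subsection{Saturated scatterers}\label{sec:saturated}

In this subsection we prove Proposition \ref{prop:saturated}.

In case (i), rotation invariance gives $f(\theta',\theta)=F(\theta'\cdot\theta)$. Then $F(\cos\gamma)=f(\theta(\gamma/2),\theta(-\gamma/2))$ is entire in $\gamma$ and bounded by $C\exp(2ka|\sinh(\Im\gamma/2)|)$. Hence $F$ is entire of order at most $1/2$. By \eqref{eq:h} we get $r(T)=0$, and the saturation condition is empty.

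In the other cases put $a_1=|y_0|$. Then $\|Te_\zeta\|\le Ce^{ka_1t}$, so $r(T)\le a_1$. Let $\varphi\ne0$ be a regular wave with physical total field $u$, and suppose that its scattered field continues to $|x|>\rho$ for some $\rho<a_1$. Adding $\varphi$, we obtain a real-analytic solution $U$ of the Helmholtz equation in $|x|>\rho$ which equals $u$ for $|x|>a_1$. We have $U\not\equiv0$, since $\varphi$ is not radiating.

Put $\Omega=D$ in case (iv). Choose a small neighbourhood $\mathcal N\subset\{|x|>\rho\}$ of $y_0$ such that $\mathcal N\setminus\overline\Omega$ is connected. This set contains points with $|x|>a_1$, so $u=U$ on it. In cases (ii) and (iii) we also arrange that $v_0\neq0$ on $\mathcal N$.

We use the following observation. If $U$ vanishes on a $C^1$ hypersurface, then this hypersurface is real-analytic near one of its points. Indeed, take a derivative of $U$ of lowest order that is not identically zero on the hypersurface. Some derivative of one order less then vanishes on it and has non-zero gradient at one of its points, and the implicit function theorem applies. In case (iv) we have $U=0$ on $\partial D\cap\mathcal N$, which is a contradiction.

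In cases (ii) and (iii) the function $z=u-U$ belongs to $C^1(\mathcal N)$ and satisfies
\begin{equation}\label{eq:z}
 (\Delta+k^2-v_0)z=v_0U\ \text{in }\Omega\cap\mathcal N,\qquad z=0,\ \nabla z=0\ \text{on }\partial\Omega\cap\mathcal N .
\end{equation}

In case (iii) the observation gives a point $y_1\in\partial\Omega\cap\mathcal N$ with $U(y_1)\ne0$. By Schauder theory, $z$ is $C^2$ up to the boundary. We now use the theorem of Kinderlehrer and Nirenberg \cite{KN}: if $z$ is $C^2$ up to a $C^1$ boundary piece, has zero Cauchy data there, and solves an analytic elliptic equation $\mathcal F(x,z,\nabla z,\nabla^2z)=0$ with $\mathcal F(y_1,0,0,0)\ne0$, then the boundary is analytic near $y_1$. Applied to $\Re z$ or $\Im z$, it gives a contradiction.

In case (ii) the point $y_0$ is a vertex. Take $y_1\in\mathcal N$ in the relative interior of a face of dimension $d-2$. Near $y_1$ we have $\Omega=\{l_1>0,\ l_2>0\}$, with independent linear forms $l_1$, $l_2$ in $x-y_1$. By the Cauchy--Kovalevskaya theorem, the equation in \eqref{eq:z} has an analytic solution $\tilde z$ near $y_1$ with zero Cauchy data on $\{l_1=0\}$. By Holmgren's theorem and interior analyticity, $\tilde z=z$ in $\Omega$ near $y_1$. Hence $\tilde z$ vanishes to second order on both hyperplanes.

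Since $U\not\equiv0$, we have $\tilde z\not\equiv0$. The lowest homogeneous part of its Taylor series at $y_1$ has the form $P=l_1^2l_2^2q$, where $q\ne0$. Let $n$ be the degree of $P$. The terms of lowest order in
\[
 (\Delta+k^2)\bigl(v_0^{-1}(\Delta+k^2-v_0)\tilde z\bigr)=0
\]
give $\Delta^2P=0$. On the unit sphere, $P$ is therefore a sum of spherical harmonics of degrees $n$ and $n-2$, whereas $q$ has degree $n-4$. As in the argument of Brelot and Choquet \cite{BC}, orthogonality gives
\[
 0=\int_{S_1}P\,\overline q=\int_{S_1}l_1^2l_2^2|q|^2 .
\]
This contradiction completes the proof of Proposition \ref{prop:saturated}.

\section{Reconstruction}\label{sec:reconstruction}

\subsection{A formula for exact data}

For $R>\sqrt3\,a$ the scattered field can be obtained from the intensity by linear operations. We use the notation of section \ref{sec:one} with $T_1=T$ and $T_2=0$, so that $W=w$ and $I=|\psi|^2-1$.

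The first step is to compute $I_n^\pm(\mu)=\sum_{j\ge0}b_j\mu^j$ from \eqref{eq:modes} and to form the Borel transform
\[
 \mathcal B(z)=\sum_{j\ge0}j!\,b_jz^{-j-1}.
\]
By \eqref{eq:three} and \eqref{eq:types}, $\mathcal B$ is a sum of three functions which are holomorphic outside the discs $|z+ikR|\le\tau$, $|z-ikR|\le\tau$ and $|z|\le2\tau$, respectively. These discs are disjoint by \eqref{eq:tau}, and $\mathcal B$ continues uniquely to the complement of their union.

The second step is to integrate around the first disc. P\'olya's inversion formula \cite{Boas} gives
\[
 w_n^\pm(\mu)=\frac{e^{ikR\mu}}{2\pi i}\oint_{|z+ikR|=\tau'}e^{z\mu}\mathcal B(z)\,dz,\qquad\tau<\tau'<kR-2\tau .
\]
Summing the Fourier series in \eqref{eq:modes} recovers $w(x,\theta)$. Only detectors and directions lying in one plane through the origin that contains $x$ and $\theta$ are used.

\subsection{An example of non-uniqueness}\label{sec:example}

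We now prove Proposition \ref{prop:sharp}. Let $a<R<\sqrt3\,a$, so that $R/3<R^2/(3a)<a$. For a solution $\varphi\in L^2(B_a)$ of the Helmholtz equation in $B_a$, let $w_\varphi^\pm$ be the radiating solution in $|x|>R$ with boundary values $\varphi(\pm x/3)$ on $S_R$.

By \eqref{eq:bessel}, the component of degree $\ell$ of $w^\pm_\varphi$ has norm on $S_r$ at most
\[
 C(\ell+1)^{1/2}\Bigl(\frac R{3a}\Bigr)^\ell\Bigl(\frac Rr\Bigr)^\ell\|\varphi\|_{L^2(B_a)},
\]
locally uniformly in $r>0$. Hence $w^\pm_\varphi$ continues to $|x|>R^2/(3a)$ and depends continuously on $\varphi$ there. Take $\chi\in C_c^\infty(B_a)$ equal to $1$ near the closed ball of radius $R^2/(3a)$. Formula \eqref{eq:cutoff} then defines scatterers $T_\pm$ with scattered fields $w^\pm_\varphi$.

Put $T_1=T_-+iT_+$ and $T_2=T_--iT_+$. For $x\in S_R$ and $\xi=k\theta\cdot x$ we get
\[
 \psi_{1,2}(x,\theta)=e^{i\xi}+e^{-i\xi/3}\pm ie^{i\xi/3}=e^{i\xi/3}\bigl(2\cos(2\xi/3)\pm i\bigr).
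\]
These two fields are different and have the same modulus.

\section{Conclusion}

We studied inverse scattering at a fixed frequency from the intensity of the total field, with single plane waves as illumination and detectors on a sphere. One sphere of radius $R>\sqrt3\,a$ determines the complex field, and hence an absorbing potential or a sound-soft obstacle, in every dimension $d\ge2$. The phase is recovered by a linear formula and depends on the data with almost H\"older stability. For general linear scatterers the constant $\sqrt3$ cannot be lowered. Two spheres at arbitrarily small heights, outside a discrete set, determine a saturated lossless scatterer among all lossless ones. Unconditional uniqueness for potentials and obstacles in the range $a<R\le\sqrt3\,a$ remains open.

\end{document}
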